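\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ee}{{\rm e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\AVR}{\mathsf{AVR}}
\newcommand{\Geo}{{\rm Geo}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Isoperimetry in noncompact $\MCP$ spaces without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp isoperimetric inequality of Cavalletti and Manini
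for essentially non-branching $\MCP(0,N)$ spaces with Euclidean volume growth.
A Kantorovich potential splits the shell around a set into two parts, and each part is
estimated by contracting towards level sets of the potential. The argument uses no
needle decomposition, no model isoperimetric profile and no theory of perimeter.
\end{abstract}

\section{Introduction}

This note contains an elementary proof of the sharp isoperimetric inequality for
noncompact metric measure spaces with the Measure-Contraction property $\MCP(0,N)$.

Under non-negative Ricci curvature, the isoperimetric constant is controlled by the
growth of large balls. For Riemannian manifolds we refer to \cite{AFM,Brendle}.
To state the non-smooth results, let $(X,\sfd,\mm)$ be a metric measure space, that is,
a complete separable metric space with a Radon measure, and let $N>1$.
The \emph{asymptotic volume ratio} and the \emph{outer Minkowski content} of a Borel set
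$E$ of finite measure are
$$
\AVR_X=\lim_{R\to\infty}\frac{\mm(B_R(x_0))}{\omega_NR^N},
\qquad
\mm^+(E)=\liminf_{\ve\downarrow0}\frac{\mm(E^\ve)-\mm(E)}{\ve}.
$$
Here $B_R(x_0)$ is the open ball, $\omega_N=\pi^{N/2}/\Gamma(1+N/2)$, and
$E^\ve=\{x:\sfd(x,E)\le\ve\}$. In the spaces considered below, the Bishop--Gromov
inequality shows that the first limit exists, is finite and does not depend on $x_0$.
\emph{Euclidean volume growth} means $\AVR_X>0$.

For $\CD(0,N)$ spaces, Balogh and Krist\'aly \cite{BK} deduced the sharp bound
$\mm^+(E)\ge N(\omega_N\AVR_X)^{1/N}\mm(E)^{(N-1)/N}$ from the Brunn--Minkowski
inequality; the equality cases were described in \cite{CMaRigid}. The weaker condition
$\MCP(0,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm} does not provide that
Brunn--Minkowski inequality, and the optimal constant is smaller. It was found by
Cavalletti and Manini.

\begin{theorem}[{\cite[Theorem 1.2]{CMa}}]\label{T:main}
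Suppose that $(X,\sfd,\mm)$ is essentially non-branching, satisfies $\MCP(0,N)$ with
$N>1$, and has $\AVR_X>0$. Then every Borel set $E\subset X$ of finite measure satisfies
\begin{equation}\label{E:main}
\mm^+(E)\ge (N\omega_N\AVR_X)^{\frac1N}\,\mm(E)^{\frac{N-1}{N}}.
\end{equation}
Equality occurs in some such space for any prescribed $N>1$, $\AVR_X>0$ and $\mm(E)>0$.
\end{theorem}

The proof in \cite{CMa}, which is the only earlier one we know, rests on three results.
The localization theorem for $\MCP$ spaces \cite{CMoLap}, a descendant of
\cite{Klartag,CMoIso}, disintegrates $\mm$ into one-dimensional $\MCP$ measures.
These are estimated through the small-volume expansion of the model profile of
\cite{CS}. Unbounded sets are then reached by the relaxation theorem of \cite{ADG}.

We use none of the three. The idea is to fix a length $r$, transport $E$ to a distant
annulus, and sort the transport lines into two classes: those that meet $E$ in two
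points at distance at least $r$, and the others. Lines of the first class reach the
annulus with their cross-section enlarged by at most the factor allowed by a cone with
vertex at distance $r$ behind the boundary. Lines of the second class leave $E$ within
distance $r$. The two classes cross disjoint parts of the boundary, and this leads to
$$
\mm^+(E)\ge\min\Big\{N\omega_N\AVR_X\,r^{N-1},\ \frac{\mm(E)}{r}\Big\}.
$$
Equating the two terms gives \eqref{E:main}. No measure on individual lines is needed:
each class is handled by a covering argument in the shell $E^\ve\setminus E$.
The outcome is a lower bound on $\mm(E^\ve)$ for each fixed $\ve$
(Theorem~\ref{T:shell}), so general Borel sets follow by inner regularity.

Several ingredients come from earlier work. From \cite{CMa} we keep the use of
$L^1$ transport from $E$ to a very large set, and the example showing sharpness.
Moving sets along transport rays towards level sets of the potential goes back to work
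on the Monge problem \cite{BC,Cav}. Our one geometric tool, Lemma~\ref{L:contract}, is a
known consequence of \cite{CMoMaps}; we prove it from the definitions. What we believe
to be new is the splitting of the shell and the two estimates of
Proposition~\ref{P:two}. Apart from textbook measure theory and optimal transport, we
quote only the basic properties of $\MCP$ spaces recalled in Section~\ref{Ss:MCP}.

Section~\ref{S:prel} fixes the definitions and proves Lemma~\ref{L:contract}.
Theorem~\ref{T:main} is proved in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prel}

We write $\Geo(X)$ for the space of constant speed minimizing geodesics
$\gamma:[0,1]\to X$, and $\ee_t(\gamma)=\gamma_t$. A probability measure $\nu$ on
$\Geo(X)$ is an \emph{optimal dynamical plan} if $(\ee_0,\ee_1)_\sharp\nu$ is an optimal
coupling, for the cost $\sfd^2$, of two measures with finite second moment. By the
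triangle inequality for the Wasserstein distance, restricting the geodesics of such a
plan to $[0,\tau]$ and reparametrizing gives another such plan.

\subsection{Measure-Contraction Property}\label{Ss:MCP}

\begin{definition}[\cite{Ohta}]
The space satisfies $\MCP(0,N)$ if the following holds for each $o\in\supp\mm$ and each
bounded Borel set $A$ with $0<\mm(A)<\infty$. There is a measure $\nu$ on the geodesics
ending at $o$ such that
\begin{equation}\label{E:MCP}
(\ee_0)_\sharp\nu=\mm\llcorner_A,\qquad
(\ee_s)_\sharp\nu\le(1-s)^{-N}\mm\quad\text{for all }s\in[0,1).
\end{equation}
\end{definition}

The support of $\mm$ is then proper and geodesic, and $\mm(B_R(x_0))/R^N$ is
non-increasing in $R$ for $x_0\in\supp\mm$; see \cite{Ohta}.

\begin{definition}[\cite{RS}]
The space is \emph{essentially non-branching} if every optimal dynamical plan between
two measures absolutely continuous with respect to $\mm$ is concentrated on a set of
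geodesics in which any two that agree on an interval $[0,s]$, $0<s<1$, are equal.
\end{definition}

Replacing $X$ by $\supp\mm$ and $E$ by $E\cap\supp\mm$ preserves $\mm(E)$ and the
hypotheses of Theorem~\ref{T:main}, and does not increase $\mm^+(E)$. Until
Section~\ref{Ss:sharp} we therefore assume these hypotheses together with $X=\supp\mm$,
and we put
$$
\theta=\omega_N\AVR_X .
$$

\subsection{Contraction towards closed sets}

For a non-empty closed set $C$, let $\sfd_C=\sfd(\cdot,C)$ and let
$$
\Geo_C=\{\gamma\in\Geo(X):\ \gamma_1\in C,\ \sfd(\gamma_0,\gamma_1)=\sfd_C(\gamma_0)\}
$$
be the set of shortest paths to $C$. Along them,
$\sfd_C(\gamma_s)=(1-s)\sfd_C(\gamma_0)$. For a Borel set $B$ and $t\in(0,1)$ define
$$
H_t(C,B)=\{\gamma_0:\ \gamma\in\Geo_C,\ \gamma_t\in B\}.
$$
This set is analytic, hence measurable. In $\R^N$, with $C$ a point, it is the dilation
of $B$ from that point by the factor $(1-t)^{-1}$.

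\begin{lemma}\label{L:contract}
$\mm(H_t(C,B))\le(1-t)^{-N}\mm(B)$.
\end{lemma}

This follows from \cite[Theorem 1.1]{CMoMaps}, since moving each point to a nearest
point of $C$ is an optimal transport. The direct proof below specializes two known
devices: approximation by finite targets \cite{FJ,CH}, and the overlap argument of
\cite{Gigli,RS,CMoMaps}. It is the only place where essential non-branching is used.

\begin{proof}
{\bf Step 1.} \emph{For every compact $A$ there is a measure $\nu$ on $\Geo_C$
satisfying \eqref{E:MCP}.}

Suppose first that $C=\{o_1,\dots,o_j\}$. Let $V_i$ be the set of points whose nearest
point in $C$ of least index is $o_i$. If $p$ lies on a geodesic from $x\in V_i$ to
$o_i$, then
$$
\sfd(p,o_l)-\sfd(p,o_i)\ge\sfd(x,o_l)-\sfd(x,o_i)\qquad\text{for all }l,
$$
so $p\in V_i$. Hence the measure that $\MCP(0,N)$ provides for $A\cap V_i$ and $o_i$ has
time-$s$ marginal at most $(1-s)^{-N}\mm\llcorner_{V_i}$. The $V_i$ are disjoint, so the
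sum of these measures is as required.

For general $C$, apply this to the first $j$ terms of a dense sequence in $C$. The
distances to these finite sets decrease to $\sfd_C$, uniformly on $A$. By properness the
resulting measures live on a common compact set of geodesics. Any weak limit is
concentrated on $\Geo_C$ and satisfies \eqref{E:MCP}.

\smallskip
{\bf Step 2.} \emph{If $C_1,C_2$ are disjoint non-empty closed sets, then
$\{\sfd_{C_1}=\sfd_{C_2}\}$ is $\mm$-null.}

Otherwise this set contains a compact $A$ with $\mm(A)>0$. Let $\nu_i$ be given by
Step~1 for $A$ and $C_i$. Both measures are concentrated on $\Geo_F$, where
$F=C_1\cup C_2$. Put $\ell=\max_A\sfd_F$. If $(\ee_s)_\sharp\nu_1$ and
$(\ee_s)_\sharp\nu_2$ are mutually singular, then \eqref{E:MCP} gives
$2\mm(A)\le(1-s)^{-N}\mm(A^{s\ell})$, which fails for small $s>0$. Fix such an $s$.
Gluing $\nu_1$ and $\nu_2$ along the common part of their time-$s$ marginals, we obtain
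random geodesics $\gamma^1,\gamma^2$ such that $\gamma^1_s=\gamma^2_s$ and the law of
$\gamma^i$ is absolutely continuous with respect to $\nu_i$.

Both geodesics have length $\sfd_F(\gamma^1_s)/(1-s)$. So the curve $\gamma^3$ that
follows $\gamma^1$ on $[0,s]$ and $\gamma^2$ on $[s,1]$ also belongs to $\Geo_F$. The
average of the laws of $\gamma^1$ and $\gamma^3$ is an optimal dynamical plan, because it
moves each point to a nearest point of $F$. For $s<\tau<1$, its restriction to
$[0,\tau]$ joins absolutely continuous measures, by \eqref{E:MCP}. Essential
non-branching therefore gives $\gamma^1_\tau=\gamma^3_\tau=\gamma^2_\tau$ almost surely.
Letting $\tau\uparrow1$ along a sequence, we get $\gamma^1_1=\gamma^2_1\in C_1\cap C_2$,
a contradiction.

\smallskip
{\bf Step 3.} \emph{Conclusion.}

Suppose two different elements of $\Geo_C$ start at $x$. They pass through different
points of $\{\sfd_C=q\}$ for some rational $q\in(0,\sfd_C(x))$. Enclose these points in
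disjoint closed balls $U_1,U_2$ with rational radii and centres in a fixed countable
dense set. Then $x$ has the same distance, namely $\sfd_C(x)-q$, from the two sets
$U_i\cap\{\sfd_C\le q\}$. There are only countably many such pairs of sets. By Step~2,
each point outside a null set $Z$ starts exactly one element of $\Geo_C$.

Now let $A\subset H_t(C,B)\setminus Z$ be compact, and take $\nu$ from Step~1. By
uniqueness, $\gamma_t\in B$ for $\nu$-a.e.\ $\gamma$. Thus
$\mm(A)=(\ee_t)_\sharp\nu(B)\le(1-t)^{-N}\mm(B)$, and inner regularity proves the lemma.
\end{proof}

\subsection{Kantorovich duality}\label{Ss:Kant}

We use the following form of duality \cite[Theorem 5.10 and Particular Case 5.16]{Villani}.
Given Borel probability measures $\mu_0,\mu_1$ on $X$ with bounded support, there are a
coupling $\pi$ of $\mu_0$ and $\mu_1$ and a $1$-Lipschitz function $u:X\to\R$ such that
$u(y)-u(x)=\sfd(x,y)$ for $\pi$-a.e.\ $(x,y)$.

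Write $x\preceq y$ when $u(y)-u(x)=\sfd(x,y)$. This relation is closed and transitive.
If $x\preceq y$, every geodesic from $x$ to $y$ can be parametrized as a unit speed curve
$\eta:[u(x),u(y)]\to X$ with $u(\eta(s))=s$. We call $\eta$ an \emph{ascending segment}.
If $x\preceq z\preceq y$, it can be chosen to pass through $z$. Since $u$ is
$1$-Lipschitz, each piece $\eta|_{[a,b]}$ is a shortest path from $\eta(a)$ to
$\{u\ge b\}$ and, run backwards, a shortest path from $\eta(b)$ to $\{u\le a\}$.

\section{The sharp inequality in \texorpdfstring{$\MCP(0,N)$}{MCP(0,N)} spaces}\label{S:proof}

Fix a compact set $E$ with $\mm(E)>0$, a point $x_0\in E$ and an integer $n\ge1$. Put
$D=\diam E$. We estimate the shell of unit width
$$
S=E^1\setminus E;
$$
other widths will follow by scaling. Consider the annulus
$$
Y=B_{(n+1)R-D}(x_0)\setminus B_{nR+D}(x_0).
$$
By the definition of $\theta$,
\begin{equation}\label{E:annulus}
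\lim_{R\to\infty}\frac{\mm(Y)}{R^N}=\theta\big((n+1)^N-n^N\big)\ge N\theta n^{N-1}.
\end{equation}
Take $R>(n+2)(D+1)$ so large that $\mm(Y)>0$. Let $\pi$ and $u$ be given by
Section~\ref{Ss:Kant} for $\mu_0=\mm\llcorner_E/\mm(E)$ and
$\mu_1=\mm\llcorner_Y/\mm(Y)$. Normalize $\min_Eu=0$, so that $0\le u\le D$ on $E$. Then
\begin{equation}\label{E:levels}
nR\le u(y)<(n+1)R\qquad\text{whenever }x\in E,\ y\in Y,\ x\preceq y,
\end{equation}
because $\sfd(x,y)\le u(y)\le D+\sfd(x_0,y)$.

We split $S$ by means of the set
$$
T=\{p\in X:\ \text{there are }x,z\in E\text{ with }x\preceq z\preceq p
\text{ and }\sfd(x,z)\ge n+1\}.
$$
It is closed since $E$ is compact. Moreover, $p\in T$ and $p\preceq p'$ imply $p'\in T$.

\begin{proposition}\label{P:two}
With $\lambda=\mm(Y\cap T)/\mm(Y)$ and $L=nR$, we have
\begin{align}
\mm(S\cap T)&\ge\lambda\,\frac{\mm(Y)}{R^N},\label{E:long}\\
\mm(S\setminus T)&\ge(1-\lambda)\Big(1-\frac{n+2}{L}\Big)^N\frac{\mm(E)}{n+2}.
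\label{E:short}
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Contracting $Y\cap T$ towards sublevel sets.}

Put $t=1-1/R$ and, for integers $k\ge1$,
$$
C_k=\{u\le k/t\},\qquad S_k=S\cap T\cap\{k+n\le u<k+n+1\}.
$$
We claim that the sets $H_t(C_k,S_k)$ cover $Y\cap T$.

Let $y\in Y\cap T$, take $x,z$ as in the definition of $T$, and let $\eta$ be an
ascending segment from $x$ to $y$ through $z$. Let $b$ be the largest parameter with
$\eta(b)\in E$. Then
$$
u(x)+n+1\le u(z)\le b\le D,
$$
while $u(y)>D+1$ by \eqref{E:levels}. Hence $\eta$ maps $(b,b+1]$ into $S\cap T$. Choose
the integer $k$ for which
$$
s:=k+\frac{u(y)}{R}\in(b,b+1].
$$
By \eqref{E:levels}, $k>b-n-1\ge u(x)\ge0$ and $\eta(s)\in S_k$. Since
$s=(1-t)u(y)+t\,(k/t)$ and $s<u(y)$, we have $u(x)<k/t<u(y)$. So $\eta$, run backwards
from level $u(y)$ to level $k/t$, is an element of $\Geo_{C_k}$ that starts at $y$ and is
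at $\eta(s)$ at time $t$. This proves the claim.

The sets $S_k$ are disjoint, so Lemma~\ref{L:contract} gives
$$
\mm(Y\cap T)\le R^N\sum_k\mm(S_k)\le R^N\mm(S\cap T),
$$
which is \eqref{E:long}.

\smallskip
{\bf Step 2.} \emph{Contracting the mass sent to $Y\setminus T$ towards a superlevel set.}

Put $C=\{u\ge L\}$, which is non-empty by \eqref{E:levels}, and
$$
H=\bigcup_{j=1}^{n+2}H_{j/L}(C,S\setminus T).
$$
We claim that $x\in H$ whenever $x\in E$, $y\in Y\setminus T$ and $x\preceq y$.

An ascending segment from $x$ to $y$ avoids $T$, because $y\notin T$. By
\eqref{E:levels} it reaches level $L$. Stopping it there, we obtain $\gamma\in\Geo_C$
starting at $x$, with length between $L-D$ and $L$. Consecutive points of the sequence
$p_j=\gamma_{j/L}$, $0\le j\le n+2$, are at distance at most $1$, and
$$
\sfd(x,p_{n+2})\ge(n+2)(1-D/L)\ge n+1 .
$$
If $p_{n+2}$ were in $E$, it would therefore be in $T$. So $p_0\in E$ and
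$p_{n+2}\notin E$, and the first $p_j$ outside $E$ lies in $S\setminus T$. This proves
the claim.

Since $x\in E$ and $x\preceq y$ for $\pi$-a.e.\ $(x,y)$, the claim gives
$1-\lambda=\pi\big(X\times(Y\setminus T)\big)\le\mu_0(H)$. By Lemma~\ref{L:contract},
$$
(1-\lambda)\,\mm(E)\le\mm(H)\le(n+2)\Big(1-\frac{n+2}{L}\Big)^{-N}\mm(S\setminus T),
$$
which is \eqref{E:short}.
\end{proof}

\subsection{Proof of the inequality}

Inequality \eqref{E:main} is trivial when $\mm(E)=0$. Otherwise it is the limit as
$\ve\downarrow0$ of the following estimate, because
$\mm(E)/r=(N\theta)^{1/N}\mm(E)^{(N-1)/N}$.

\begin{theorem}\label{T:shell}
Let $E\subset X$ be a Borel set with $0<\mm(E)<\infty$, and define $r>0$ by
$\mm(E)=N\theta r^N$. Then, for every $\ve>0$,
$$
\frac{\mm(E^\ve)-\mm(E)}{\ve}\ge\frac{\mm(E)}{r+3\ve}.
$$
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{Compact sets.}

Let $E$ be compact. Add \eqref{E:long} and \eqref{E:short}, and bound the resulting
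convex combination from below by the smaller of its two terms. This eliminates
$\lambda$. Letting $R\to\infty$ and using \eqref{E:annulus}, we find
$$
\mm(E^1\setminus E)\ge\min\Big\{N\theta n^{N-1},\ \frac{\mm(E)}{n+2}\Big\}.
$$
The space $(X,\sfd/\ve,\mm)$ satisfies the same hypotheses, with $\ve^N\theta$ in place
of $\theta$. Hence, for all $\ve>0$ and $n\ge1$,
\begin{equation}\label{E:shell}
\mm(E^\ve)\ge\mm(E)+\ve\min\Big\{N\theta(n\ve)^{N-1},\ \frac{\mm(E)}{(n+2)\ve}\Big\}.
\end{equation}

{\bf Step 2.} \emph{Borel sets.}

If $K\subset E$ is compact, then $K^\ve\subset E^\ve$. Applying \eqref{E:shell} to $K$
and letting $\mm(K)\uparrow\mm(E)$ extends it to every Borel set of finite positive
measure, bounded or not. Now take $n=\lceil r/\ve\rceil$. Then
$N\theta(n\ve)^{N-1}\ge N\theta r^{N-1}=\mm(E)/r$ and $(n+2)\ve\le r+3\ve$, which proves
the theorem.
\end{proof}

\subsection{Sharpness}\label{Ss:sharp}

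We verify the example of \cite{CMa}. Given $N>1$ and $\theta,r>0$, equip the half-line
$X=[0,\infty)$, which is non-branching, with the measure
$$
\mm=h(x)\,dx,\qquad h(x)=N\theta\max\{x,r\}^{N-1}.
$$
For $o\in X$ and $s\in[0,1)$, the map $\Phi(x)=(1-s)x+so$ has derivative $1-s$, and
$$
h(\Phi(x))\ge h((1-s)x)\ge(1-s)^{N-1}h(x).
$$
Thus $\Phi_\sharp\mm\le(1-s)^{-N}\mm$, so $\MCP(0,N)$ holds. Also
$\mm([0,R))/R^N\to\theta$, so $\omega_N\AVR_X=\theta$. The set $E=[0,r]$ has
$$
\mm(E)=N\theta r^N,\qquad
\mm^+(E)=N\theta r^{N-1}=(N\theta)^{\frac1N}\,\mm(E)^{\frac{N-1}{N}}.
$$
Since $\theta$ and $r$ are arbitrary, all positive values of $\AVR_X$ and $\mm(E)$ are
attained. The proof of Theorem~\ref{T:main} is complete.

\end{document}
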